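# A Short Proof of the Tight Bound for Coloring on Clique-Width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lampis proved that, for every $k\ge3$ and $\epsilon>0$, an algorithm solving $k$-Coloring in time $O^*((2^k-2-\epsilon)^{\mathrm{cw}})$ on graphs of clique-width $\mathrm{cw}$ would falsify the Strong Exponential Time Hypothesis (SETH). We give a short, self-contained proof of this theorem. Earlier reductions allow the encoded assignment to change along the graph, and must then limit the effect of these changes. We encode assignments by an antichain, so no change can occur. The reduction starts directly from SAT with clauses of any length, uses one gadget, and tests each clause once.

## 1 Introduction

In $k$-Coloring the task is to give each vertex of a graph one of $k$ colors so that adjacent vertices get different colors. For fixed $k\ge 3$ the problem is NP-hard, but dynamic programming solves it in time single-exponential in the treewidth or the clique-width of the graph. A basic question is which base of the exponential is needed.

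For treewidth, Lokshtanov, Marx, and Saurabh [14] showed that any base below $k$ would give a faster algorithm for SAT. For clique-width, Kobler and Rotics [9] achieved base $4^k$, and Lampis [11] improved this to $2^k-2$. The main theorem of [11] is that any further improvement would falsify the SETH.

The proof in [11] first reduces SAT to a constraint satisfaction problem (CSP) with $2^k-2$ values. It then reduces the CSP to List Coloring, using weak edges, implications and OR gadgets, and finally removes the lists. The value of a variable is the set of colors used on a label class. The central difficulty is that this set can grow as vertices enter the class. Each constraint of an $n$-variable instance is therefore repeated $3(nk+1)$ times, and a monotonicity argument finds a stretch of the graph where all values are stable.

Ganian, Hamm, Korchemna, Okrasa, and Simonov [5] extended this scheme to graph homomorphisms. Lampis [12] later showed that the bound for linear clique-width is equivalent to a weaker hypothesis, the primal pathwidth SETH. In that framework, changing values are handled by a separate hardness theorem for a promise CSP.

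**Contribution:** We prove the lower bound of [11], for all $k\ge3$ and $\epsilon>0$, by a reduction in which values cannot change (Theorem 3). Suppose that one set of vertices uses exactly the colors of $S$, and another uses exactly the colors outside $S'$. Joining the two tests whether $S\subseteq S'$, whereas the reduction needs to test whether $S=S'$. On an antichain these tests coincide.

An antichain of single color sets is too small to reach the base $2^k-2$. Among $p$-tuples of color sets, however, fixing the total size gives an antichain and loses a factor of at most $kp$. This loss is negligible for large $p$. The tuples also cost no extra step, because variables have to be grouped anyway to change the base from $2$ to $2^k-2$.

As a result, the repetition and the stabilization argument disappear, and soundness takes one paragraph (Lemma 5). We need no intermediate CSP, and one odd-cycle gadget replaces the three gadget types. Sections 3 and 4 contain the whole proof and rely on no external result. Section 5 recalls the matching algorithm for completeness.

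**Origin of the ideas.** Storing values as color sets and reading them through their complements is due to Lampis [11]. The grouping of variables comes from [14]. Codewords of equal weight were used by Cygan et al. [3]. Closest to our use of them is the work of Hegerfeld and Kratsch [6], who combine them with a deletion budget to avoid repetition in lower bounds for vertex deletion problems, including bounds for clique-width. Enforcing a relation with one list coloring gadget per forbidden tuple is also known [4, 8], and our gadget is a variant of the clause gadgets of [8, 14]. What we add is the observation that equal-weight codewords on both sides of a join give the full base $2^k-2$ for Coloring itself, where there is no budget.

**The hypothesis.** Two recent preprints [1, 15] announce subexponential algorithms for 3-SAT, which would refute the bounded-width form of the SETH used in [11]. We do not use them. Our reduction accepts clauses of unbounded length, and to our knowledge no $O^*((2-\delta)^n)$ algorithm is known for that problem; see [10, 13] for discussion. This stronger form of the lower bound also follows from [12].

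## 2 Definitions and Preliminaries

We write $[r]=\{1,\dots,r\}$. The notation $O^*$ hides factors polynomial in the input size.

A *clique-width expression* [2] builds a vertex-labeled graph with four operations. One may *introduce* a labeled vertex, take the disjoint *union* of two graphs, *rename* a label $i$ to $j$, or *join* two distinct labels by adding all edges between their vertices. The clique-width $\mathrm{cw}(G)$ is the least number of labels in an expression for $G$. Our reduction outputs an expression along with the graph. It therefore also applies to algorithms that are given an expression and whose running time is measured by its number of labels.

SAT is the satisfiability problem for CNF formulas, and $q$-SAT is its restriction to clauses with at most $q$ literals. The SETH [7] asserts that there is no $\delta>0$ such that, for every $q$, $n$-variable $q$-SAT can be solved in time $O^*((2-\delta)^n)$.

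Throughout, $k\ge3$, and $\mathcal F$ is the family of non-empty proper subsets of $[k]$. We set $B=|\mathcal F|=2^k-2$.

## 3 Encoding Assignments by an Antichain

A *word* is a tuple $W=(W_1,\dots,W_p)\in\mathcal F^p$. Its complement $\overline W=([k]\setminus W_1,\dots,[k]\setminus W_p)$ is again a word. We write $W\subseteq W'$ if $W_\ell\subseteq W'_\ell$ for all $\ell\in[p]$.

**Lemma 1.** *For every $0<\epsilon\le1$ there are positive integers $p,t$ and a map $T:\{0,1\}^t\to\mathcal F^p$ such that*

1. *$(B-\epsilon)^p<2^t$, and*
2. *$T(a)\subseteq T(b)$ implies $a=b$.*

*Proof.* Choose $p$ so large that $B^p\ge 2kp\,(B-\epsilon)^p$, and let $t$ be the least integer satisfying the first property. Then $t\ge1$ and
$$2^t\le 2(B-\epsilon)^p\le \frac{B^p}{kp}.$$
The weight $\sum_\ell|W_\ell|$ of each of the $B^p$ words lies in $[kp]$, so some $2^t$ distinct words have the same weight. Let $T$ be a bijection onto these words. Two words of equal weight, one contained in the other, are equal. This gives the second property. ∎

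## 4 Lower Bound for Clique-width

We first show how to impose an arbitrary condition on the colors of a few vertices. We then give the reduction.

### 4.1 Lists and the Constraint Gadget

Our graph will contain a clique $\pi_1,\dots,\pi_k$, called the *palette*. In this section a *coloring* is a proper $k$-coloring that gives color $c$ to $\pi_c$ for every $c$. Any proper $k$-coloring takes this form after permuting the colors. To give a vertex the *list* $L\subseteq[k]$, we make it adjacent to every $\pi_c$ with $c\notin L$.

**Lemma 2.** *Let $G$ be a graph containing the palette, let $x_1,\dots,x_r$ be vertices of $G$ with $r\ge1$, and let $R\subseteq[k]^r$. We can add at most $(3r+1)k^r$ new vertices, adjacent only to each other, to the palette and to $x_1,\dots,x_r$, so that a coloring $\chi$ of $G$ extends to them if and only if $(\chi(x_1),\dots,\chi(x_r))\in R$.*

*Proof.* It suffices to forbid a single tuple $(c_1,\dots,c_r)$ with at most $3r+1$ new vertices, since we can do this separately for each tuple outside $R$.

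Add an odd cycle $y_1y_2\cdots y_{2r+1}$, with list $\{2,3\}$ at the odd positions and list $\{1,2,3\}$ at the even positions. For each $j\in[r]$, let $w_j=x_j$ if $c_j=1$. Otherwise let $w_j$ be a new neighbor of $x_j$ with list $\{1,c_j\}$. In both cases add the edge $w_jy_{2j}$.

If $\chi(x_j)=c_j$, then $1$ is the unique color that $w_j$ can have. If $\chi(x_j)\ne c_j$, then $w_j$ can have a color other than $1$: it has one already if $w_j=x_j$, and otherwise we give it $c_j$.

Suppose that $\chi(x_j)=c_j$ for all $j$. Then only the colors $2$ and $3$ are available on the odd cycle, so $\chi$ does not extend.

Otherwise, color the $w_j$ as above, and give color $1$ to $y_{2j}$ whenever $\chi(x_j)\ne c_j$. These cycle vertices form a non-empty independent set. The rest of the cycle is a union of paths, whose outside neighbors are palette vertices or have color $1$. We color these paths alternately with $2$ and $3$. ∎

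We refer to an application of Lemma 2 as *imposing a constraint* on $x_1,\dots,x_r$.

### 4.2 The Reduction

**Theorem 3.** *Let $k\ge3$ and $\epsilon>0$, and suppose that $k$-Coloring can be solved in time $O^*((2^k-2-\epsilon)^{\mathrm{cw}})$. Then, for some $\delta>0$, SAT on $n$ variables can be solved in time $O^*((2-\delta)^n)$. In particular, the SETH is false.*

The assignment to each group of $t$ variables is written once, as a codeword occupying $p$ labels. Each clause has a sequence of vertices that starts with color $1$ and ends with color $2$, with one step for each group. At a step where the color changes, the clause must present the complement of a codeword that satisfies it. Joins compare this codeword with the one that was written.

**Construction.** We may assume $\epsilon\le1$. Take $p,t,T$ from Lemma 1; they depend only on $k$ and $\epsilon$.

Let $\phi$ be a CNF formula with $n\ge1$ variables and $m$ clauses. After adding fewer than $t$ unused variables, split the variables into $g=\lceil n/t\rceil$ groups $X_1,\dots,X_g$ of size $t$. We identify the assignments to a group with $\{0,1\}^t$. Such an assignment *satisfies* a clause if it makes one of its literals true.

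A *register* is an independent set of $pk$ vertices, arranged in $p$ rows of $k$. A colored register *shows* the tuple $(W_1,\dots,W_p)$, where $W_\ell$ is the set of colors used on row $\ell$. A register can be made to show any word.

The graph $G_\phi$ is built from the palette as follows.

1. For each $i\in[g]$, add a register $V_i$ and impose on it the constraint: *$V_i$ shows $T(a)$ for some $a\in\{0,1\}^t$.*

2. For each clause $C$, set $z^C_0=\pi_1$ and $z^C_g=\pi_2$, and do the following for $i=1,\dots,g$.

   (a) Add a register $U_i^C$ and, if $i<g$, a vertex $z_i^C$.

   (b) For each $\ell\in[p]$, add all edges between row $\ell$ of $U_i^C$ and row $\ell$ of $V_i$.

   (c) Impose on $U_i^C\cup\{z^C_{i-1},z^C_i\}$ the constraint: *if $z^C_{i-1}$ and $z^C_i$ have different colors, then $U_i^C$ shows $\overline{T(b)}$ for some assignment $b$ to $X_i$ that satisfies $C$.*

**Lemma 4.** *If $\phi$ is satisfiable, then $G_\phi$ is $k$-colorable.*

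*Proof.* Let $a_1,\dots,a_g$ be the restrictions of a satisfying assignment to the groups. Let $V_i$ show $T(a_i)$ and let every $U_i^C$ show $\overline{T(a_i)}$. The edges of step 2(b) are then properly colored.

For each clause $C$, pick $h\in[g]$ such that $a_h$ satisfies $C$. Give $z_i^C$ color $1$ for $i<h$ and color $2$ for $i\ge h$, which agrees with the palette at both ends. All constraints now hold, so Lemma 2 extends the coloring to all gadgets. ∎

**Lemma 5.** *If $G_\phi$ is $k$-colorable, then $\phi$ is satisfiable.*

*Proof.* Fix a coloring. By step 1, each $V_i$ shows $T(a_i)$ for some $a_i$, and we assign $a_i$ to $X_i$. Consider a clause $C$. Since $z_0^C$ and $z_g^C$ have different colors, so do $z^C_{i-1}$ and $z^C_i$ for some $i$. By step 2(c), $U_i^C$ shows $\overline{T(b)}$ for an assignment $b$ to $X_i$ that satisfies $C$. By step 2(b), corresponding rows of $V_i$ and $U_i^C$ share no color, which means that $T(a_i)\subseteq T(b)$. Lemma 1 gives $a_i=b$, so $C$ is satisfied. ∎

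**Lemma 6.** *For fixed $k$ and $\epsilon$, the graph $G_\phi$ and an expression for it with $pg+O(1)$ labels can be computed in polynomial time.*

*Proof.* A *piece* is the set of vertices added in one iteration of step 1, or in one iteration of steps 2(a)–(c), gadget vertices included. There are $g(m+1)$ pieces. Each constraint involves at most $pk+2$ vertices, so by Lemma 2 each piece has at most $s$ vertices, where $s$ depends only on $k$ and $\epsilon$.

Consider a vertex of a piece. Its neighbors among the vertices created before that piece can only be palette vertices, the $z$-vertex of the preceding piece, and one entire row of some $V_i$. Accordingly, we use:

- one label for each of the $pg$ rows of $V_1,\dots,V_g$;
- one label for each of the $k$ palette vertices;
- a *carry* label, for the $z$-vertex of the preceding piece if it has one;
- a *finished* label, for the other vertices of earlier pieces;
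- $s$ *work* labels, which are empty between pieces.

Build the palette, and then add the pieces in order. To add a piece, introduce its vertices with distinct work labels. By the description of the neighborhoods above, joins can now create exactly the edges inside the piece and the edges to earlier vertices. Next, rename the carry label to the finished label. Finally, move each vertex of the piece to its row label if it lies in some $V_i$, to the carry label if it is a $z$-vertex, and to the finished label otherwise.

This uses $pg+k+s+2$ labels and a constant number of operations per piece. ∎

*Proof of Theorem 3.* By Lemmas 4 and 5, running the assumed algorithm on $G_\phi$ decides whether $\phi$ is satisfiable. By Lemma 6, and since $pg\le pn/t+p$, this takes time
$$O^*\big((B-\epsilon)^{pn/t+O(1)}\big)=O^*(\gamma^n),\qquad\text{where }\gamma=(B-\epsilon)^{p/t}.$$
Lemma 1 gives $\gamma<2$, so we take $\delta=2-\gamma$. This value does not depend on the length of the clauses, so the SETH is false. ∎

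## 5 The Matching Algorithm

The following theorem of [11] shows that the base in Theorem 3 is the right one. The proof is not new. It uses the live labels of [11] and, following [5], stores upper bounds on the color sets, which avoids subset convolution.

**Theorem 7.** *Given $k\ge 3$ and an expression for $G$ with $w$ labels, one can decide whether $G$ is $k$-colorable in time $O^*((2^k-2)^w)$.*

*Proof.* We may assume that $k\le|V(G)|$ and that no join has an empty side. Let $G_u$ be the labeled graph built at node $u$ of the expression tree. A label is *live* at $u$ if it is non-empty in $G_u$ and its vertices take part in a join strictly above $u$.

For each map $S$ from the live labels of $u$ to $\mathcal F$, let $A_u[S]$ record whether $G_u$ has a proper $k$-coloring in which every live label $i$ uses only colors of $S(i)$. Each table has at most $B^w$ entries. No label is live at the root, so its single entry is the answer. We fill the tables from the leaves upward.

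- *Introduce.* All entries are true.
- *Union.* The entry for $S$ is the conjunction of the children's entries for the restrictions of $S$ to their live labels.
- *Rename*, with child $v$. We have $A_u[S]=A_v[S']$, where $S'$ gives each live label of $v$ the set that $S$ gives to its image under the renaming.
- *Join* of $i$ and $j$, with child $v$. The live labels of $v$ are those of $u$ together with $i$ and $j$. The entry $A_u[S]$ is true exactly when some true entry $A_v[S']$ has $S'(i)\cap S'(j)=\emptyset$ and $S'(\ell)\subseteq S(\ell)$ for all $\ell$ live at $u$. Sufficiency is immediate. For necessity, let $S'$ consist of the color sets actually used. Those of $i$ and $j$ are non-empty and disjoint, and hence belong to $\mathcal F$.

To compute the table of a join, mark the restrictions of all $S'$ with $A_v[S']$ true and $S'(i)\cap S'(j)=\emptyset$. Then close the marked entries upward by a graph search that adds one color to one set at a time. This takes $O(kw)$ steps per entry, so every node is processed in time $O^*(B^w)$. ∎

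## 6 Conclusions – Open Problems

The base $2^k-2$ can be reached by a reduction that writes the assignment once and tests each clause once. The reason is that a join tests containment, and tuples of color sets contain an antichain of nearly full size. Many other tight bounds for clique-width still rely on repeating the constraints until the encoded values stabilize. It would be interesting to know for which of them an antichain encoding can replace this repetition.
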